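# The word problem for iterated one-relator products

Claude

*Autonomous unpublished manuscript*

**Abstract.** By theorems of Brodskiĭ and Howie, a torsion-free one-relator product of locally indicable groups is locally indicable, so that the construction may be repeated. We show that local indicability is inherited effectively. It follows that Magnus's solution of the word problem, and of the membership problem for Magnus subgroups, extends from one relator to triangular presentations with any number of relators. We also settle a question of Collins on double cosets of Magnus subgroups of two-generator one-relator groups.

## 1 Introduction

A finite presentation
$$G=\langle X_0,t_1,\dots,t_k \mid r_1,\dots,r_k\rangle$$
is *triangular* if it is built one relator at a time, in the following sense. We start with $G_0=F(X_0)$ and put $G_i=(G_{i-1}*\langle t_i\rangle)/\langle\langle r_i\rangle\rangle$. Here $r_i\in G_{i-1}*\langle t_i\rangle$ is required to be neither a proper power nor conjugate into $G_{i-1}$. These are the reducible presentations without proper powers of Howie [H2], and for $k=1$ they give the torsion-free one-relator groups.

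A *Magnus subset* is a set $Z$ of generators which, whenever it contains $t_i$, contains every generator occurring in $r_i$. The subgroup that it generates is a *Magnus subgroup*.

Much of the structure theory of one-relator groups is known for triangular presentations. The groups are locally indicable [Br, H2], and Jaikin-Zapirain and Linton [JL] proved that their group algebras in characteristic zero are coherent. The algorithmic theory is less complete. Magnus [Ma] solved the word problem for $k=1$, and McCool [Mc] solved the power problem in the same case. We know of no solution of the word problem in general, even for $k=2$.

**Theorem 1.** *There is an algorithm which, given a triangular presentation of a group $G$ and elements $g,u\in G$, decides*

(a) *whether $g=1$;*

(b) *whether $g$ lies in a given Magnus subgroup;*

(c) *whether $g$ is a power of $u$.*

To apply Magnus's method to $r_i$, one needs homomorphisms to $\mathbb Z$ from subgroups of $G_{i-1}$, and a solution of the word problem does not supply them. Following Duncan and Howie [DH], call a group *effectively locally indicable* if there is an algorithm which, given a finite set $S$ of elements, returns a homomorphism $\langle S\rangle\to\mathbb Z$ that is nonzero unless $\langle S\rangle=1$. The closest earlier result is their solution of the word problem for a single one-relator product of two such groups. Our main result is that the hypothesis reproduces itself.

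**Theorem 2.** *Let $A$ and $B$ be effectively locally indicable, and let $r\in A*B$ be cyclically reduced, of length at least two, and not a proper power. Then $A*B$ and $(A*B)/\langle\langle r\rangle\rangle$ are effectively locally indicable. The new algorithms can be computed from the old ones and $r$.*

The hypothesis cannot be weakened to local indicability together with a solvable word problem (Section 7).

The proof uses the infinite cyclic covers of Magnus, Brodskiĭ and Howie, and a vertex count taken from Howie's tower argument [H1]. The difficulty is that an available homomorphism may vanish on $S$ without simplifying $r$, and passing to its kernel then multiplies the relator. We therefore treat several independent relators at once. Those which do simplify are absorbed into the coefficient group, and the number of the others is controlled by $S$.

Our last theorem concerns a problem left open in [C2]. Collins proved there that for Magnus subgroups $M,N$ of a one-relator group, $gMg^{-1}\cap N$ is cyclic unless $g\in NM$. He pointed out that it was not known how to decide whether $g\in NM$, or how to find the intersection, even with two generators.

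**Theorem 3.** *There is an algorithm which, given $G=\langle a,b\mid r\rangle$, where $r$ is cyclically reduced and involves both generators, and given $g\in G$, decides whether $g\in F(b)F(a)$ and finds a generator of $gF(a)g^{-1}\cap F(b)$.*

Two natural extensions are not obtained here. One is the word problem for all 2-complexes with non-positive immersions. The other is Collins's problem for Magnus subgroups of arbitrary rank.

## 2 Structure and simple cases in the proof of Theorem 2

We work with groupoids, since these make covers transparent. A groupoid is given by a recursive generating graph, and its arrows are given by paths. It is *locally indicable* if its vertex groups are. An *embedding* is a homomorphism that is injective on vertices and on vertex groups.

An *indicator* is an algorithm whose input is a finite list $S$ of closed paths at a vertex. Its output is the list of values on $S$ of a homomorphism $\langle S\rangle\to\mathbb Z$ which is nonzero unless $\langle S\rangle=1$. Applied to lists of length one, an indicator solves the word problem.

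Let $\mathcal A$ be a groupoid and let $e$ be a new edge joining two of its vertices, possibly equal. Consider a closed path
$$r=e^{\varepsilon_1}a_1\cdots e^{\varepsilon_n}a_n,\qquad n\ge1,\quad \varepsilon_i=\pm1,$$
whose *coefficients* $a_i$ are arrows of $\mathcal A$. We call $r$ *admissible of degree $n$* if

- $a_i\ne1$ whenever $\varepsilon_{i+1}=-\varepsilon_i$, with subscripts modulo $n$, and
- the cyclic sequence $(\varepsilon_i,a_i)$ has no proper period.

Thus $r$ is cyclically reduced and not a proper power. Admissibility is unaffected by embedding $\mathcal A$ in a larger groupoid.

We call $\langle\mathcal A,e\mid r\rangle$ a *simple extension* of degree $n$. Adjoining $e$ with no relator is a simple extension of degree $0$.

A *parallel extension* of degree $n\geq1$ is a groupoid
$$\mathcal G=\langle\mathcal A,e_1,\dots,e_k\mid r_1,\dots,r_k\rangle$$
in which $r_i$ involves no new edge other than $e_i$, and is admissible over $\mathcal A$ of degree at most $n$. A parallel extension of degree $0$ has new edges but no relators.

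**Proposition 2.1.** *From an indicator for $\mathcal A$ and a parallel extension $\mathcal G$ of $\mathcal A$, one can compute an indicator for $\mathcal G$.*

Theorem 2 is the case in which $\mathcal A$ is the disjoint union of $A$ and $B$, and a single edge joins its two vertices.

We prove the proposition by induction on the degree $n$, for all $\mathcal A$ simultaneously. We use three facts, which are proved in Section 5.

- A locally indicable groupoid embeds in each of its simple extensions, and these are again locally indicable (Lemma 5.1).
- Embeddings of coefficient groupoids extend to simple extensions (Lemma 5.2).
- Staggered families of relators give sequences of simple extensions (Lemma 5.3).

Let $S$ be a list of closed paths at a vertex $x$, each written as an alternating product of coefficients from $\mathcal A$ and letters $e_i^{\pm1}$. Let $\ell$ be the total number of these letters in $S$. We shall either produce the required homomorphism or replace $(\mathcal G,S)$ by a simpler pair $(\mathcal G',S')$, in such a way that the given correspondence $S\to S'$ extends to an isomorphism $\langle S\rangle\to\langle S'\rangle$.

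**Initial observations.**

(i) We may delete every $e_i$ that does not occur in $S$, together with its relator. By Lemma 5.1 the remaining groupoid embeds in $\mathcal G$.

(ii) Let $V$ consist of $x$ and the ends of the remaining edges $e_i$. By Lemma 5.2 we may replace $\mathcal A$ by the subgroupoid, with vertex set $V$, generated by the coefficients of $S$ and of the remaining relators. The indicator restricts to it.

(iii) After these two steps we call the pair *pruned*. Then $\mathcal G$ is generated by the finite graph $\Delta$ whose edges are the $e_i$ and the coefficients. This graph is connected, since every $e_i$ occurs in $S$ and $r_i$ passes through $e_i$. Also
$$|V|\le 2\ell+1.\tag{2.1}$$

For fixed $n$ we use a subsidiary induction on $(\ell,\,2\ell+1-|V|)$, ordered lexicographically.

**Claim 2.2.** *For a pruned pair, one can either verify that the vertex groups of $\mathcal G$ are trivial, or compute a homomorphism $\varphi\colon\mathcal G\to\mathbb Z$ which is nonzero on the vertex group at $x$.*

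*Proof.* For each component $C$ of $\mathcal A$ we can write down finitely many generators of a vertex group and apply the indicator to them. Either $C$ has trivial vertex groups, or we obtain a homomorphism $\chi_C\colon C\to\mathbb Z$ which is nonzero on closed paths. Extend $\chi_C$ by zero on the other components and on the $e_i$.

Let $\Gamma$ be the connected graph whose vertices are the components of $\mathcal A$ and whose edges are the $e_i$. Choose a maximal tree in $\Gamma$. For each $e_i$ outside the tree, let $e_i^*$ be the homomorphism which counts occurrences of $e_i$ with sign.

If $n=0$, any $\chi_C$ or $e_i^*$ will serve as $\varphi$. If there are none, the vertex groups of $\mathcal G$ are trivial.

Now let $n\ge1$, and suppose first that some component $C$ has trivial vertex groups. An admissible relator for an edge joining two different components has a nontrivial closed coefficient in each of them. So no $e_i$ joins $C$ to another component, and $\mathcal A=C$. In each $r_i$ all the signs must agree, and then all the coefficients agree too. Since there is no proper period, $r_i$ has degree one. Hence $\mathcal G=\mathcal A$, and the vertex groups are trivial.

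In the remaining case, let $\mathcal A$ have $c$ components. The $\chi_C$ and the $e_i^*$ number
$$c+(k-c+1)=k+1,$$
and no nontrivial linear combination of them vanishes on all closed paths. The $k$ homogeneous equations $\varphi(r_i)=0$ therefore have a nonzero integral solution among these combinations, and this is the required $\varphi$. ∎

If the vertex groups are trivial we return zero. If $\varphi$ is nonzero on some member of $S$, we return its values on $S$. So assume that $\varphi(S)=0$.

Form the covering groupoid $\mathcal G^\varphi$. Its vertices are the pairs $(v,j)\in V\times\mathbb Z$, and an arrow $g\colon v\to w$ has one lift $(v,j)\to(w,j+\varphi(g))$ for each $j$. The projection to $\mathcal G$ is injective on vertex groups. Hence $S$ lifts to a list $S'$ of closed paths at $(x,0)$, and $\langle S'\rangle\cong\langle S\rangle$.

In the same way $\mathcal A$ has a cover $\mathcal A^\varphi$, and projecting closed paths gives an indicator for $\mathcal A^\varphi$. The groupoid $\mathcal G^\varphi$ is obtained from $\mathcal A^\varphi$ by adjoining the lifts of the edges and of the relators.

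Write $e_{i,j}$ for the lift of $e_i$ that starts at level $j$. Write $r_{i,j}$ for the lift of $r_i$ in which the least second subscript is $j$, and let the greatest be $j+d_i$. Each $r_{i,j}$ is cyclically reduced and has no proper period, since a cancellation or a period would project to $r_i$. There are two cases.

**Case 2.1.** Every $d_i$ is zero. This includes the case $n=0$.

**Case 2.2.** Some $d_i$ is positive.

## 3 Case 2.1: no relator is simplified

Here $r_{i,j}$ involves only the new edge $e_{i,j}$, and it is admissible of the same degree as $r_i$. The edges that occur in $S'$, together with their relators, define a parallel extension of $\mathcal A^\varphi$ of degree $n$. It embeds in $\mathcal G^\varphi$, by Lemma 5.1 and passage to a direct limit. Prune it, and let $\Delta'$ be the resulting graph, with vertex set $V'$. The number $\ell$ is unchanged.

**Claim 3.1.** $|V'|>|V|$.

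*Proof.* Every $e_i$ and every coefficient of $S$ has a lift in $S'$. If $e_{i,j}$ occurs in $S'$, then every coefficient of $r_i$ has a lift in $r_{i,j}$. Thus $\Delta'$ maps onto $\Delta$.

If $|V'|=|V|$, then $V'=\{(v,h(v)):v\in V\}$ for some function $h\colon V\to\mathbb Z$. Every edge $g\colon v\to w$ of $\Delta$ has a lift with both ends in $V'$, so $\varphi(g)=h(w)-h(v)$. Then $\varphi$ vanishes on all closed paths, contrary to Claim 2.2. ∎

By (2.1), the subsidiary induction applies. This finishes Case 2.1, and with it the initial step $n=0$ of the main induction.

## 4 Case 2.2: some relator is simplified

Let $I=\{i:d_i>0\}$. Choose $q$ so that $|j|\le q$ for every $e_{i,j}$ occurring in $S'$. Let $\mathcal B$ be obtained from $\mathcal A^\varphi$ by adjoining the edges $e_{i,j}$ with $i\in I$ and $|j|\le q$, together with all the relators $r_{i,j}$ which involve only these edges. Let $\mathcal B^\infty$ be defined in the same way, with no restriction on $j$.

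**Claim 4.1.** *One can compute an indicator for $\mathcal B$, and the natural maps $\mathcal A^\varphi\to\mathcal B\to\mathcal B^\infty$ are embeddings of locally indicable groupoids.*

*Proof.* Adjoin the families $\{e_{i,j},r_{i,j}\}_j$ for one $i\in I$ at a time. Each family satisfies the hypotheses of Lemma 5.3 over $\mathcal A^\varphi$, and hence over any locally indicable groupoid containing $\mathcal A^\varphi$. Thus $\mathcal B$ is reached by an explicit finite sequence of simple extensions.

The degree of each extension is either zero or the number of occurrences of $e_{i,j+d_i}$ in some $r_{i,j}$. That relator has at most $n$ edge letters, and at least one of them is $e_{i,j}^{\pm1}$. Since $d_i>0$, the degree is less than $n$. The main induction hypothesis, applied to each extension in turn, gives an indicator for $\mathcal B$.

By Lemmas 5.3 and 5.1, adjoining the finite part of a family gives a subgroupoid of the groupoid obtained by adjoining the whole family. By Lemma 5.2 this embedding extends over the finite part of the next family. Continuing in this way gives $\mathcal B\hookrightarrow\mathcal B^\infty$. ∎

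For $i\notin I$, the relator $r_{i,j}$ involves only $e_{i,j}$. It is admissible over $\mathcal A^\varphi$, and hence over $\mathcal B$ and $\mathcal B^\infty$. Adjoining all these edges and relators to $\mathcal B^\infty$ gives $\mathcal G^\varphi$.

Adjoining to $\mathcal B$ only those whose edge occurs in $S'$ gives a parallel extension $\mathcal G'$ of degree $n$. It embeds in $\mathcal G^\varphi$, by Lemmas 5.1 and 5.2.

Regard $S'$ as a list of paths in $\mathcal G'$. The letters $e_{i,j}$ with $i\in I$ are now part of the coefficients. At least one such letter occurs, because $I$ is nonempty and every $e_i$ occurs in $S$. So $\ell$ has decreased, and the subsidiary induction applies. This proves Proposition 2.1 and Theorem 2, subject to the lemmas of the next section.

## 5 Technical results

The one substantial ingredient is the following theorem of Brodskiĭ [Br] and Howie [H1, H2].

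> *Let $A$ and $B$ be locally indicable, and let $r\in A*B$ be cyclically reduced of length at least two. Then $A$ and $B$ embed in $(A*B)/\langle\langle r\rangle\rangle$. If $r$ is not a proper power, this group is locally indicable.*

**Lemma 5.1.** *A locally indicable groupoid embeds in each of its simple extensions, and these are locally indicable.*

*Proof.* In degree zero, the new vertex group is a free product of locally indicable groups. Suppose that there is a relator.

If $e$ joins different components, with vertex groups $A$ and $B$, then the new vertex group is $(A*B)/\langle\langle r\rangle\rangle$, and the quoted theorem applies.

If $e$ has both ends in one component, the new vertex group is $(A*\langle t\rangle)/\langle\langle r\rangle\rangle$. Either $r=t^{\pm1}$, in which case this group is $A$, or the theorem applies with $B=\langle t\rangle$. ∎

**Lemma 5.2.** *Let $\mathcal A'$ be a subgroupoid of the locally indicable groupoid $\mathcal A$. Then each simple extension $\mathcal G'$ of $\mathcal A'$ embeds in the corresponding simple extension $\mathcal G$ of $\mathcal A$.*

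*Proof.* For a groupoid $\mathcal C$, let $U(\mathcal C)$ be its universal group, obtained by identifying all the vertices. Every element of $U(\mathcal C)$ is uniquely a product of non-identity arrows, no two consecutive ones being composable [Hi]. Consequently a homomorphism which is injective on vertices is an embedding if and only if it induces an injection of universal groups.

The group $U(\mathcal A')$ therefore embeds in $U(\mathcal A)$ and, by Lemma 5.1, in $U(\mathcal G')$. Comparing presentations gives
$$U(\mathcal G)=U(\mathcal A)*_{U(\mathcal A')}U(\mathcal G'),$$
and the factors of an amalgamated product embed in it. ∎

**Lemma 5.3.** *Let $\mathcal C$ be locally indicable, let $e_j$ $(j\in\mathbb Z)$ be new edges, and let $d\ge1$. For each $j$, let $r_j$ be a cyclically reduced closed path in $\mathcal C$ and $e_j,\dots,e_{j+d}$, which is not a proper power and involves both $e_j$ and $e_{j+d}$. Put*
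$$\mathcal C[p,q]=\langle\mathcal C,e_p,\dots,e_q\mid r_p,\dots,r_{q-d}\rangle,$$
*interpreted as $\mathcal C$ when $q<p$. Then, for $p\le q$, the groupoid $\mathcal C[p,q]$ is a simple extension both of $\mathcal C[p,q-1]$ and of $\mathcal C[p+1,q]$.*

*Proof.* We use induction on $q-p$. If $q-p<d$ there are no relators, and the assertion is clear.

Otherwise, write a cyclic permutation of $r_{q-d}$ as a path in $e_q$, with coefficients in $\mathcal C[q-d,q-1]$. This last groupoid is obtained from $\mathcal C$ by adjoining edges freely, so the normal form theorem shows that $r_{q-d}$ is admissible over it.

By the induction hypothesis and Lemma 5.1, $\mathcal C[q-d,q-1]$ embeds in $\mathcal C[p,q-1]$. Hence $r_{q-d}$ is admissible over $\mathcal C[p,q-1]$, as required. The other assertion is symmetrical. ∎

## 6 Magnus subgroups and their double cosets

*Proof of Theorem 1.* The trivial group has an indicator, so Proposition 2.1 gives one for $G_0$. Given an indicator for $G_{i-1}$, we can solve the word problem there and put $r_i$ into admissible form. Proposition 2.1 then gives an indicator for $G_i$. This proves (a).

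For (c), we may assume that $u\ne1$. Apply the indicator to $(u,g)$ to obtain a nonzero homomorphism $\varphi$. If $g=u^m$, then $\varphi(u)\neq0$ and $m=\varphi(g)/\varphi(u)$. There is therefore at most one exponent to test.

For (b), let $Z$ be a Magnus subset and let $M=\langle Z\rangle$. Take a second copy $G'$ of $G$ and form the double $D=G*_MG'$. It has a presentation built as follows. Begin with the free group on the two copies of $X_0$, identified along $Z\cap X_0$. At stage $i$, adjoin $t_i$ and $r_i$. If $t_i\notin Z$, adjoin $t_i'$ and $r_i'$ as well.

Identifying the two copies retracts the group obtained at stage $i$ onto $G_i$. So both copies of $G_i$ embed in that group, and the next relators remain admissible. Hence the presentation of $D$ is triangular.

By the normal form theorem, $g\in M$ if and only if $g=g'$ in $D$. This can be decided by (a). ∎

For Theorem 3, which also allows torsion, we use the tree of a Magnus splitting and three known results.

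1. If $P,Q$ are Magnus subgroups of a one-relator group $H$, if $D\le Q$ is finitely generated and if $h\in H$, then
$$\operatorname{rank}(P\cap hDh^{-1})\le\max\{1,\operatorname{rank}D\}.$$
This is contained in an inequality that Linton [Li, Section 2] deduces from Collins's theorems [C1, C2].

2. In a free group, the intersection of a descending chain of subgroups of bounded finite rank is finitely generated. This is due to Takahasi [Ta].

3. Given an endomorphism $\Theta$ of a finitely generated free group and elements $y,y'$, one can decide whether $\Theta^k(y)=y'$ for some $k\ge0$. This is proved by Carvalho and Delgado [CD], following work of Brinkmann and Logan.

**Lemma 6.1.** *Let $G=\langle x,t\mid r\rangle$, where $t$ has exponent sum zero in $r$. Given $u,v,g\in G$, where $u$ and $v$ have nonzero exponent sum in $t$, one can decide whether $v^{-k}u^k=g$ for some $k\ge1$.*

*Proof.* Write $G=\langle H,t\mid tLt^{-1}=U\rangle$ in the standard way, with $L$ and $U$ finitely generated Magnus subgroups of the one-relator group $H$. By [Ma], membership in $L$ and $U$ is decidable, so we can compute in the Bass–Serre tree $T$. Both $u$ and $v$ act hyperbolically on $T$.

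Put $h_k=v^{-k}u^k$, so that
$$h_{k+1}=h_1\cdot u^{-1}h_ku.\tag{6.1}$$
Run the following two procedures in parallel.

*Procedure A.* Fix a vertex $o$. Compute the translation lengths of $u$ and $v$, and compute successive edges of the rays from $o$ to their attracting ends. Stop if the lengths differ or the rays separate.

Suppose that this happens. If $u$ has translation length $\lambda$ and its axis is at distance $\delta$ from $o$, then $u^ko$ is at distance $\delta$ from the point of its ray at distance $k\lambda+\delta$ from $o$. The corresponding statement holds for $v$. We thus obtain an explicit lower bound, tending to infinity, for
$$d(o,h_ko)=d(v^ko,u^ko).$$
Only finitely many $k$ need be tested.

*Procedure B.* Search for $f\in G$ and a finitely generated subgroup $W\le fLf^{-1}$ such that $h_1\in W$ and $u^{-1}Wu\le W$. These conditions can be checked, using membership in $L$ and then Nielsen reduction in this free group.

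Suppose that the search succeeds. By (6.1), every $h_k$ lies in $W$, so the answer is negative if $g\notin W$. If $g\in W$, define an endomorphism $\Theta$ of the free group $W*\langle z\rangle$ by
$$\Theta(w)=u^{-1}wu\quad(w\in W),\qquad \Theta(z)=zh_1.$$
Then $\Theta^k(z)=zh_k$. Result 3, with $y=zh_1$ and $y'=zg$, decides the question.

It remains to see that one of the procedures stops. If A does not, then $u$ and $v$ translate a common ray $\rho$ into itself by the same distance. Let $W$ be the pointwise stabiliser of $\rho$. Then $h_1\in W$ and $u^{-1}Wu\le W$.

Applying result 1 at the successive vertices of $\rho$ shows that the stabiliser of each initial segment of positive length has rank at most $\max\{1,\operatorname{rank}L\}$. These stabilisers form a descending chain in a conjugate of $L$, and their intersection is $W$. By result 2, $W$ is finitely generated, and so B stops. ∎

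*Proof of Theorem 3.* Choose an epimorphism $\varphi\colon G\to\mathbb Z$, and put $\alpha=\varphi(a)$ and $\beta=\varphi(b)$.

If $\alpha\beta=0$, then $gF(a)g^{-1}\cap F(b)=1$. Moreover $\varphi$ determines one of the exponents in any equality $g=b^ia^j$, and Magnus's algorithm decides whether the other exists.

Now suppose that $\alpha\beta\ne0$. After a change of basis in $F(a,b)$, Lemma 6.1 applies to elements on which $\varphi$ is nonzero. Choose $i_0,j_0$ with $i_0\beta+j_0\alpha=\varphi(g)$, and put $u=a^\beta$ and $v=b^\alpha$. Since $\alpha$ and $\beta$ are coprime, $g\in F(b)F(a)$ if and only if
$$b^{-i_0}ga^{-j_0}=v^{-k}u^k\quad\text{for some }k\in\mathbb Z.$$
The word problem deals with $k=0$. The lemma, applied to $(u,v)$ and to $(u^{-1},v^{-1})$, deals with all other $k$.

Finally, put $u=ga^\beta g^{-1}$ and $v=b^\alpha$. The intersection consists of those $v^k$ for which $v^{-k}u^k=1$. The lemma decides whether such a $k\ge1$ exists. If it does, a search finds the least one. ∎

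## 7 Final remarks

We first show that local indicability and a solvable word problem would not suffice in Theorem 2.

Let $P=\langle a,t\rangle$ be P. Hall's central extension of $\mathbb Z\wr\mathbb Z$, whose centre is free abelian on the elements $z_n=[a,t^nat^{-n}]$ for $n\ge1$ [Ha]. Let $f$ be an injective recursive function from $\{2,3,\dots\}$ to itself whose image is not recursive. Let $A$ be the quotient of $P$ by the relations $z_{f(j)}=z_1^{\,j!}$. This is an extension of a free abelian group by $\mathbb Z\wr\mathbb Z$, and so it is locally indicable.

Suppose that a product $\prod z_n^{c_n}$ is trivial in $A$. Then every $n\ge2$ with $c_n\neq0$ has the form $f(j)$, and the largest such $j$ satisfies $j!\le (j-1)!\sum|c_n|$. This bounds $j$, and it follows that $A$ has solvable word problem.

However, in the one-relator product $\langle A,s\mid[s,z_1]\rangle$ we have $[s,z_n]=1$, for $n\ge2$, exactly when $n$ lies in the image of $f$. So that group has unsolvable word problem.

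Indicators also allow one to recognise cyclic two-generator subgroups, and this has the following consequence.

**Corollary.** *It is decidable whether a finitely generated one-relator group is hyperbolic.*

*Proof.* Free groups and one-relator groups with torsion are hyperbolic [N], so we may assume that the presentation is triangular.

We can decide whether a subgroup $\langle u,v\rangle$ with $u\ne1$ is cyclic. Indeed, if the indicator returns $(p,q)$, then the subgroup is cyclic exactly when $[u,v]=1$ and $u^q=v^p$.

Run Papasoglu's procedure [Pa], which stops precisely when the group is hyperbolic. In parallel, search for elements $u,v$ and nonzero integers $m,n$ such that $u\neq1$, $vu^mv^{-1}=u^n$ and $\langle u,v\rangle$ is not cyclic. No such elements exist in a torsion-free hyperbolic group. By the recent solution of Gersten's conjecture [O], a non-hyperbolic one-relator group contains a Baumslag–Solitar subgroup, and in that case the search succeeds. ∎
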